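\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\h}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cex}{\widehat{\mathrm{ex}}}
\newcommand{\cpi}{\hat\pi}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}

\begin{document}

\title{The cover Tur\'an density of graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$, let $\cex_k(n,G)$ be the largest number of pairs covered by the hyperedges of a Berge-$G$-free $k$-uniform hypergraph on $n$ vertices. The graph $G$ is called $k$-degenerate if $\cex_k(n,G)=o(n^2)$. Lu and Wang described the $3$-degenerate graphs and asked for a description when $k\ge4$. We give one for every $k$ and all graphs of girth greater than $\floor{k^2/4}+1$. Such a graph is $k$-degenerate if and only if, whenever $a+b+c=k$ with $a,b\ge1$ and $c\ge0$, one can delete at most $c$ vertices and $2$-color the rest so that the components of the two colors have at most $a$ and $b$ vertices, respectively. In that case $\cex_k(n,G)=O(n^{2-\varepsilon})$.

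We also determine the cover Tur\'an density $\cpi_k(G)=\limsup\cex_k(n,G)/\binom n2$ of all these graphs, unless $\chi(G)=4$. This case is truly exceptional. While $\cpi_3(G)$ is always of the form $1-1/t$, for each $k\ge4$ there are graphs of arbitrarily large girth with $1/2<\cpi_k(G)<2/3$.
\end{abstract}

\section{Introduction and main results}

Let $G$ be a graph with at least one edge, and let $\h$ be a hypergraph. Following Gerbner and Palmer \cite{GP}, a \emph{Berge-$G$} in $\h$ consists of an injection $\psi:V(G)\to V(\h)$ together with distinct hyperedges $h_e$, one for each $e\in E(G)$, such that $\psi(u),\psi(v)\in h_{uv}$. The \emph{shadow} $\partial\h$ is the graph on $V(\h)$ in which two vertices are adjacent if some hyperedge contains both. Lu and Wang \cite{LW} introduced the following extremal function.

\begin{defn}
The cover Tur\'an number $\cex_k(n,G)$ is the maximum of $e(\partial\h)$ over all $k$-uniform hypergraphs $\h$ on $n$ vertices with no Berge-$G$. The cover Tur\'an density of $G$ is
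\[
\cpi_k(G)=\limsup_{n\to\infty}\frac{\cex_k(n,G)}{\binom n2},
\]
and $G$ is $k$-degenerate if $\cpi_k(G)=0$.
\end{defn}

For $k=2$ this is the ordinary Tur\'an problem. For larger $k$ the answer no longer depends on the chromatic number alone. Gy\H ori's constructions \cite{Gy} show that the triangle is not $k$-degenerate for $k=3,4$. Gr\'osz, Methuku and Tompkins \cite{GMT} proved that it is $k$-degenerate for $k\ge5$, and that every graph is $k$-degenerate once $k$ is large enough; see \cite{Ge} for more on how large $k$ has to be. For fixed $k$, the following was known.

\begin{prop}[Lu and Wang \cite{LW}]\label{known}
For every $k$ and $G$ we have $\cpi_k(G)\le1-\frac1{\chi(G)-1}$, with equality if $\chi(G)>k$. A graph is $3$-degenerate if and only if it is triangle-free, it can be made bipartite by deleting a vertex, and it is obtained from a bipartite graph by adding a matching inside one class. Every other $3$-chromatic graph has $\cpi_3(G)=1/2$.
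\end{prop}

They then posed the following problem.

\begin{ques}[Lu and Wang {\cite[Question 1]{LW}}]\label{question}
For $k\ge4$, which graphs are $k$-degenerate, and what is the value of $\cpi_k(G)$?
\end{ques}

We answer the first part of Question~\ref{question} for every $k$ and all graphs without short cycles. The answer is a finite list of coloring conditions. Throughout the paper, $a,b,c$ denote integers with $a,b\ge1$ and $c\ge0$.

\begin{defn}
An $(a,b,c)$-splitting of $G$ is a partition $V(G)=A\cup B\cup S$, with empty parts allowed, such that $\abs S\le c$, each component of $G[A]$ has at most $a$ vertices, and each component of $G[B]$ has at most $b$ vertices. These components are the clusters of the splitting. We call $G$ $k$-splittable if it has an $(a,b,c)$-splitting whenever $a+b+c=k$.
\end{defn}

\begin{thm}\label{main}
Let $k\ge3$, and let $G$ have girth greater than $\floor{k^2/4}+1$. Then $G$ is $k$-degenerate if and only if it is $k$-splittable. More precisely:
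\begin{enumerate}[label=(\roman*)]
\item if $G$ is $k$-splittable, then $\cex_k(n,G)=O(n^{2-\varepsilon})$ for some $\varepsilon=\varepsilon(k,G)>0$;
\item otherwise $\cex_k(n,G)\ge n^2/4-O(n)$.
\end{enumerate}
\end{thm}

For $k=3$ the hypothesis only says that $G$ is triangle-free, and the $(1,1,1)$- and $(2,1,0)$-splittings are the other two conditions in Proposition~\ref{known}. So we recover the characterization of Lu and Wang, and we find in addition that every $3$-degenerate graph has a power saving. For $k=4$, a graph of girth at least $6$ is degenerate exactly when it has splittings of the four types $(3,1,0)$, $(2,2,0)$, $(2,1,1)$ and $(1,1,2)$.

Next we turn to the second part of Question~\ref{question}.

\begin{thm}\label{density}
Let $k\ge3$, and let $G$ have girth greater than $\floor{k^2/4}+1$. Then
\[
\cpi_k(G)=
\begin{cases}
0&\text{if $G$ is $k$-splittable (which forces $\chi(G)\le3$),}\\
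1/2&\text{if $\chi(G)=3$ and $G$ is not $k$-splittable,}\\
1-\frac1{\chi(G)-1}&\text{if $\chi(G)\ge5$.}
\end{cases}
\]
If $\chi(G)=4$, then $1/2\le\cpi_k(G)\le2/3$, and the upper bound is attained if $G$ remains $4$-chromatic after deleting any set of at most $3(k-3)$ edges.
\end{thm}

By Proposition~\ref{known}, every value of $\cpi_3$ has the form $1-1/t$ for an integer $t$, as in the Erd\H os--Stone theorem. Our next result shows that this fails in every higher uniformity, and that the case $\chi(G)=4$ has to be singled out in Theorem~\ref{density}.

\begin{thm}\label{between}
For every $k\ge4$ and every $g$, there is a $4$-chromatic graph $G$ of girth greater than $g$ with
\[
\frac12+\frac1{8(k-1)^2}\le\cpi_k(G)<\frac23.
\]
\end{thm}

The main work is in part (i) of Theorem~\ref{main}. We prove it in a more general form, which allows short cycles in most of $G$. Given a splitting $A\cup B\cup S$, let $D$ be the multigraph whose nodes are the clusters and the vertices of $S$, and which has one edge for each edge of $G$ with an endpoint in $S$, joining the nodes that contain its endpoints. The splitting is \emph{tame} if
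\begin{enumerate}[label=(T\arabic*)]
\item $D$ is a forest (in particular, it has no multiple edges);
\item no edge of $G$ joins two different clusters in the same component of $D$;
\item there is at most one edge of $G$ between any two clusters.
\end{enumerate}
Condition (T3) is the one that defines the admissible partitions of \cite{GMT}.

\begin{thm}\label{tame}
Let $k\ge3$. If $G$ has a tame $(a,b,c)$-splitting whenever $a+b+c=k$, then $\cex_k(n,G)=O(n^{2-\varepsilon})$ for some $\varepsilon=\varepsilon(k,G)>0$.
\end{thm}

Our results do not settle Question~\ref{question} for all graphs, and some hypothesis on short cycles is needed in Theorem~\ref{main}. For example, $K_4$ is $8$-splittable, since $a+b+c=8$ forces $\max(a,b)\ge4$ or $c\ge2$. But it is not $8$-degenerate, by the blowups of linear hypergraphs constructed in \cite{GMT}. Graphs with short cycles remain open in general, as does the exact density in the $4$-chromatic case.

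In Section~\ref{sec:girth} we show that all splittings are tame when the girth is large. Section~\ref{sec:upper} contains the proof of Theorem~\ref{tame}. The constructions for Theorems~\ref{main} and~\ref{density} are in Section~\ref{sec:lower}, and Theorem~\ref{between} is proved in Section~\ref{sec:four}.

\section{Splittings of graphs of large girth}\label{sec:girth}

The following lemma is the only source of the bound $\floor{k^2/4}+1$. Together with Theorem~\ref{tame}, it gives Theorem~\ref{main}(i).

\begin{lem}\label{girth}
If $a+b+c=k$ and $G$ has girth greater than $\floor{k^2/4}+1$, then every $(a,b,c)$-splitting of $G$ is tame.
\end{lem}

\begin{proof}
By symmetry, assume $a\ge b$. Note that an edge between two different clusters joins a cluster in $A$ to a cluster in $B$. Clusters are connected, so if (T3) fails, then $G$ has a cycle with at most $a+b\le k\le\floor{k^2/4}+1$ vertices.

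No two clusters are adjacent in $D$. Hence a cycle of $D$, possibly of length two, contains at most $c$ vertices of $S$ and at most $c$ clusters. If (T1) fails, we therefore get a cycle of $G$ with at most $c+ca$ vertices. Similarly, a path of $D$ from a cluster in $A$ to a cluster in $B$ contains at most $c$ vertices of $S$, and at most $c$ clusters besides the last one. If (T2) fails, we get a cycle of $G$ with at most $c+ca+b$ vertices. In both of these cases $c\ge1$, so
\[
c+ca+b\le c(a+b)+1=c(k-c)+1\le\floor{k^2/4}+1.
\]
Each case contradicts the assumption on the girth.
\end{proof}

\section{Upper bound --- Proof of Theorem~\ref{tame}}\label{sec:upper}

The proof has three steps. First we pass to a $k$-partite subhypergraph in which each coordinate is either a copy of one of the first two coordinates or gives little information about either. This step is in the spirit of F\"uredi's intersection semilattice theorem \cite{Fu}, and it determines the triple $(a,b,c)$. Then we show that independent random trees of hyperedges are reasonably likely to be joined to each other in the shadow, by an averaging argument of the kind used in dependent random choice \cite{FS}. Finally we embed the components of $D$ as such trees.

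Put $N=v(G)+e(G)$ and $C=(4N)^{v(G)}$. Define $\varepsilon_2<\dots<\varepsilon_{k+1}$ by
\[
\varepsilon_{k+1}=1,\qquad \varepsilon_{s+1}=4(C+2)\varepsilon_s,
\]
and let $\varepsilon=\varepsilon_2/2$. Let $n$ be large, and let $\h$ be a $k$-uniform hypergraph on $n$ vertices with $e(\partial\h)\ge n^{2-\varepsilon}$. We will find a Berge-$G$ in $\h$.

\subsection{Finding a structured subhypergraph}

We may assume that $\h$ is minimal with its shadow. Then each hyperedge contains a pair that lies in no other hyperedge, and there are at least $n^{2-\varepsilon}/\binom k2$ hyperedges. Order the vertices of each hyperedge so that such a pair comes first. Now partition the vertex set at random into $V_1,\dots,V_k$, and keep the hyperedges whose $i$th vertex lies in $V_i$ for every $i$. Each is kept with probability $k^{-k}$. So some partition gives a family $\EE_0\subseteq V_1\times\dots\times V_k$ of at least $n^{2-\varepsilon_2}$ hyperedges, in which every $h$ is determined by its first two coordinates $h(1)$ and $h(2)$. In particular $\abs{\EE_0}\le n^2$, and a vertex of $V_1\cup V_2$ lies in at most $n$ members of $\EE_0$.

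In a subfamily $\EE\subseteq\EE_0$, we say that coordinate $i$ is \emph{tied} to coordinate $j$ if, for all $h,h'\in\EE$,
\[
h(i)=h'(i)\iff h(j)=h'(j).
\]
This property is inherited by subfamilies. Choose $s\le k$ as large as possible so that there are a family $\EE\subseteq\EE_0$ and disjoint sets $I,J\subseteq[k]$ with the following properties:
\begin{itemize}
\item $1\in I$, $2\in J$ and $\abs I+\abs J=s$;
\item in $\EE$, every coordinate in $I$ is tied to $1$, and every coordinate in $J$ is tied to $2$;
\item $\abs\EE\ge n^{2-\varepsilon_s}$.
\end{itemize}
The value $s=2$ is possible, so such a choice exists. Fix $\EE$, $I$ and $J$, and put $\gamma=(C+2)\varepsilon_s=\varepsilon_{s+1}/4\le1/4$.

Write $d(u)$ and $d(u,v)$ for the number of members of $\EE$ containing $u$, respectively both $u$ and $v$. Call an ordered pair $(i,j)$ \emph{relevant} if $\{i,j\}=\{1,2\}$, or if $i\notin I\cup J$ and $j\in\{1,2\}$. There are at most $2k$ relevant pairs. A hyperedge $h\in\EE$ is \emph{concentrated} if
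\begin{equation}\label{conc}
d\bigl(h(i),h(j)\bigr)>n^{-\gamma}\,d\bigl(h(i)\bigr)
\end{equation}
for some relevant pair $(i,j)$.

\begin{claim}\label{few}
At most $2kn^{2-\gamma}$ members of $\EE$ are concentrated.
\end{claim}

\begin{proof}
Fix a relevant pair $(i,j)$, and let $\FF$ be the set of hyperedges satisfying \eqref{conc} for this pair. We show that $\abs\FF\le n^{2-\gamma}$. If $\{i,j\}=\{1,2\}$, then \eqref{conc} says that $d(h(i))<n^\gamma$, so $\abs\FF\le n^{1+\gamma}\le n^{2-\gamma}$.

Let $i\notin I\cup J$, and suppose that $\abs\FF>n^{2-\gamma}$. Consider the bipartite graph formed by the pairs $(h(i),h(j))$ with $h\in\FF$. By \eqref{conc}, the degrees in $V_i$ are less than $n^\gamma$, so the graph has at most $n^{1+\gamma}$ edges. Thus at most $n^{1-\gamma}/2$ vertices of $V_j$ have degree greater than $2n^{2\gamma}$. Delete these vertices. They lie in at most $n^{2-\gamma}/2$ members of $\FF$.

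By K\H onig's theorem, the remaining graph is a union of at most $2n^{2\gamma}$ matchings. One of these matchings contains the pair $(h(i),h(j))$ for at least $n^{2-3\gamma}/4\ge n^{2-\varepsilon_{s+1}}$ hyperedges $h$. In the family of these hyperedges, $i$ is tied to $j$. So we can add $i$ to $I$ or to $J$, contrary to the maximality of $s$.
\end{proof}

\subsection{Random trees of hyperedges}

A \emph{random tree} is a random sequence of at most $N$ members of $\EE$, generated as follows. The first is uniform in $\EE$. Each later one is uniform among the members of $\EE$ that agree with a prescribed earlier hyperedge of the sequence in a prescribed coordinate. By induction, each hyperedge of the sequence is uniformly distributed in $\EE$. For $\FF\subseteq\EE$ we write $q(\FF)=\abs\FF/n^2$.

\begin{lem}\label{onetree}
For every random tree $T$ and every $\FF\subseteq\EE$, we have $\Pr(T\subseteq\FF)\ge\bigl(q(\FF)/2k\bigr)^N$.
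\end{lem}

\begin{proof}
Let $\delta=\abs\FF/\abs\EE\ge q(\FF)$. As long as some vertex $u$ lies in at least one but fewer than $\delta d(u)/2k$ members of $\FF$, remove these members from $\FF$. In total we remove at most $\sum_u\delta d(u)/2k=\delta\abs\EE/2$ hyperedges. Let $\FF'$ be what remains. The first hyperedge of $T$ lies in $\FF'$ with probability at least $\delta/2$. Given that all earlier hyperedges lie in $\FF'$, each later one does so with probability at least $\delta/2k$.
\end{proof}

Call $h,h'\in\EE$ \emph{compatible} if each of $(h(1),h'(2))$ and $(h'(1),h(2))$ is the pair of first two coordinates of some member of $\EE$.

\begin{lem}\label{manytrees}
Let $T_1,\dots,T_m$ be independent random trees, and let $\FF\subseteq\EE$. With probability at least $\bigl(q(\FF)/2k\bigr)^{(4N)^m}$, all the trees lie in $\FF$ and any two hyperedges from different trees are compatible.
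\end{lem}

\begin{proof}
We use induction on $m$. The case $m=1$ follows from Lemma~\ref{onetree}.

For $h\in\FF$, let $\FF_h$ be the set of members of $\FF$ compatible with $h$. The pairs $(h(1),h(2))$ with $h\in\FF$ form a bipartite graph with $\abs\FF$ edges and at most $n$ vertices in each class. By two applications of the Cauchy--Schwarz inequality, there are at least $\abs\FF^4/n^4$ quadruples $(x,x',y,y')$ with $x,x'\in V_1$ for which $xy$, $xy'$, $x'y$ and $x'y'$ are all edges. Each gives a different ordered pair of compatible members of $\FF$. Hence
\[
\frac1{n^2}\sum_{h\in\FF}q(\FF_h)\ge q(\FF)^4.
\]
Let $\FF^*$ be the set of members of $\FF$ compatible with all hyperedges of $T_1$ if $T_1\subseteq\FF$, and let $\FF^*=\emptyset$ otherwise. By Lemma~\ref{onetree} and convexity (recall that $\abs\FF\le n^2$),
\[
\mathbb E\,q(\FF^*)=\frac1{n^2}\sum_{h\in\FF}\Pr(T_1\subseteq\FF_h)
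\ge\frac1{n^2}\sum_{h\in\FF}\Bigl(\frac{q(\FF_h)}{2k}\Bigr)^N
\ge\Bigl(\frac{q(\FF)^4}{2k}\Bigr)^N.
\]
Now condition on $T_1$, and apply the induction hypothesis to $\FF^*$ and $T_2,\dots,T_m$. By convexity again, the probability in the lemma is at least
\[
\Bigl(\frac{\mathbb E\,q(\FF^*)}{2k}\Bigr)^{(4N)^{m-1}}\ge\Bigl(\frac{q(\FF)}{2k}\Bigr)^{(4N)^m}.\qedhere
\]
\end{proof}

\subsection{The embedding}

Take a tame $(\abs I,\abs J,k-s)$-splitting $A\cup B\cup S$ of $G$, with its forest $D$. Assign a coordinate $\iota(t)$ to each node $t$ of $D$ as follows. Clusters in $A$ get $1$, clusters in $B$ get $2$, and the vertices of $S$ get distinct coordinates outside $I\cup J$.

We root each component of $D$ and treat the components one after another, independently. Working away from the root, we sample an \emph{anchor} $h_t\in\EE$ for each node $t$, and we put $\varphi(t)=h_t(\iota(t))$.
\begin{itemize}
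\item The anchor of the root is uniform in $\EE$.
\item If $t$ is the parent of $t'$, then $h_{t'}$ is uniform among the members of $\EE$ containing $\varphi(t)$. We assign $h_{t'}$ to the edge of $G$ that corresponds to $tt'$.
\item For each edge of $G$ inside a cluster $t$, we sample a uniform member of $\EE$ containing $\varphi(t)$ and assign it to that edge.
\end{itemize}
At most $N$ hyperedges are sampled in total, and those belonging to one component of $D$ form a random tree.

For the anchor of a root, call both coordinates $1$ and $2$ \emph{new}. For a hyperedge sampled among those containing $\varphi(t)$, call the coordinates in $\{1,2\}\setminus\{\iota(t)\}$ new. Every sample has a new coordinate. Moreover, if $t$ is a cluster, then $\iota(t)$ is new for $h_t$, because $t$ is a root or its parent is in $S$. A sample is \emph{fresh} if, in each of its new coordinates, it differs from all earlier samples.

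\begin{claim}\label{good}
With positive probability, all samples are fresh and any two samples from different components of $D$ are compatible.
\end{claim}

\begin{proof}
By Lemma~\ref{manytrees} with $\FF=\EE$, the compatibility condition holds with probability at least $(n^{-\varepsilon_s}/2k)^C$. Each sample is uniform in $\EE$. So by Claim~\ref{few}, the probability that some sample is concentrated is at most $2kNn^{\varepsilon_s-\gamma}$.

Now consider a sample $h$, a new coordinate $j$ of $h$ and a vertex $x\in V_j$, and condition on all earlier samples. We claim that the probability that $h(j)=x$ and $h$ is not concentrated is at most $n^{-\gamma}$. For the anchor of a root it is at most $n/\abs\EE\le n^{-\gamma}$. If $h$ is sampled among the hyperedges containing $\varphi(t)$, then $(\iota(t),j)$ is relevant, so the probability is either $0$ or at most $d(\varphi(t),x)/d(\varphi(t))\le n^{-\gamma}$.

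Altogether, the probability that some sample is not fresh is at most
\[
2kNn^{\varepsilon_s-\gamma}+2N^2n^{-\gamma}=O\bigl(n^{-(C+1)\varepsilon_s}\bigr).
\]
For large $n$ this is smaller than $(n^{-\varepsilon_s}/2k)^C$.
\end{proof}

Fix an outcome as in Claim~\ref{good}. By freshness, the samples are distinct, and $\varphi$ takes distinct values on distinct clusters.

We define $\psi:V(G)\to V(\h)$. For $v\in S$, let $\psi(v)=\varphi(v)$. If $K$ is a cluster in $A$, then all members of $\EE$ containing $\varphi(K)$ have the same $\abs I$ vertices in the coordinates from $I$. Map $K$ injectively to these vertices. Treat the clusters in $B$ in the same way, using $J$. Since tied coordinates determine each other, different clusters receive disjoint sets of vertices, so $\psi$ is injective. Each hyperedge assigned so far contains the images of both ends of its edge.

It remains to handle the edges joining a cluster $K\subseteq A$ to a cluster $K'\subseteq B$. By (T2), $K$ and $K'$ lie in different components of $D$, so their anchors are compatible. Hence there is an $h\in\EE$ with $h(1)=\varphi(K)$ and $h(2)=\varphi(K')$. It contains $\psi(K)\cup\psi(K')$, and we assign it to the edge. By (T3), different edges of this kind get different hyperedges.

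Finally, we check that $h$ differs from every sample $f$. One of $K,K'$ is not in the component of $D$ to which $f$ belongs; by symmetry, say $K$. If coordinate $1$ is new for $f$, then it is new for both $f$ and $h_K$, so $f(1)\ne h_K(1)=\varphi(K)$ by freshness. Otherwise $f(1)=\varphi(K'')$ for a cluster $K''\ne K$. In both cases $f\ne h$. We have found a Berge-$G$, and Theorem~\ref{tame} is proved.\qed

\section{Lower bounds --- Proof of Theorems~\ref{main} and~\ref{density}}\label{sec:lower}

In all of our constructions, even the shadow contains no copy of $G$. The first one is a common generalization of the blown-up complete bipartite graphs of \cite{Gy,GMT} and the two $3$-uniform constructions of \cite{LW}.

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from Lemma~\ref{girth} and Theorem~\ref{tame}. For (ii), suppose that $a+b+c=k$ and $G$ has no $(a,b,c)$-splitting. Take disjoint sets $X$, $Y$ and $Z$ with $\abs Z=c$ and $\abs X,\abs Y=n/2-O(1)$, where $X$ is partitioned into $a$-sets and $Y$ into $b$-sets. The hyperedges are all unions of $Z$ with one of the $a$-sets and one of the $b$-sets. Any remaining vertices are isolated.

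The shadow has at least $\abs X\abs Y=n^2/4-O(n)$ edges. It has an $(a,b,c)$-splitting with $S=Z$, and therefore so do all of its subgraphs. Hence it does not contain $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
The girth of $G$ is greater than $k$, so any $k$ vertices of $G$ induce a forest. If $G$ has a $(k-1,1,0)$-splitting, then $G[A]$ is a forest and $B$ is independent, so $\chi(G)\le3$. Together with Theorem~\ref{main} and the upper bound in Proposition~\ref{known}, this gives the first two cases and the bounds for $\chi(G)=4$.

Now let $t=\chi(G)-1\ge3$. For each $1\le i<j\le t$, take a set $Z_{ij}$ of $k-2$ vertices, these sets being disjoint. Divide the remaining vertices evenly into $X_1,\dots,X_t$. The hyperedges are the sets $\{x,y\}\cup Z_{ij}$ with $x\in X_i$ and $y\in X_j$. The shadow has density $1-1/t+o(1)$.

Suppose that it contains a copy of $G$, and give color $i$ to the vertices of the copy in $X_i$. The part of the copy inside $Z_{ij}$ is a forest, and its other neighbors have color $i$ or $j$. If $t\ge4$, we can color this forest properly with two colors other than $i$ and $j$. Then $\chi(G)\le t$, a contradiction. If $t=3$, delete the edges of the three forests, at most $3(k-3)$ in all, and give $Z_{ij}$ the color other than $i$ and $j$. This makes $G$ $3$-colorable, contrary to the assumption in the last part of the theorem.
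\end{proof}

\section{Four-chromatic graphs --- Proof of Theorem~\ref{between}}\label{sec:four}

We will build a graph that is nearly $3$-colorable in three prescribed ways but not in a fourth way. For this we need a result of M\"uller.

\begin{thm}[M\"uller \cite{Mu}]\label{muller}
Let $g$ be an integer, and let $P_1,\dots,P_r$, where $r\ge1$, be distinct partitions of a finite set $U$ into three nonempty classes. There is a $3$-chromatic graph of girth greater than $g$, with $U$ among its vertices, that has exactly $r$ proper $3$-colorings up to permuting the colors, and these induce $P_1,\dots,P_r$ on $U$.
\end{thm}

We may also require that any two vertices of $U$ are at distance greater than $g$. Indeed, the case $r=1$ gives a uniquely $3$-colorable graph $R$ of girth greater than $8g$. A shortest cycle of $R$ contains four vertices at pairwise distance greater than $g$, and two of them, $p$ and $p'$, have the same color. Attach a copy of $R$ to each $u\in U$ by identifying $p$ with $u$, and let the copy of $p'$ take over the role of $u$.

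\subsection{Construction showing \texorpdfstring{$\cpi_k(G)>1/2$}{that the density exceeds 1/2}}

We may assume $g\ge k\ge4$. Let $F$ be the forest that is the vertex-disjoint union of a star with center $v$ and $k$ edges, a matching $M$ with $k$ edges, and three more edges $e_1,e_2,e_3$. Let $U=V(F)$. Choose maps $\sigma_1,\sigma_2,\sigma_3:U\to\{1,2,3\}$, each using all three colors, whose monochromatic edges in $F$ are exactly the following:
\begin{itemize}
\item for $\sigma_1$, the edges of the star;
\item for $\sigma_2$, the edges of $M$, all of color $1$;
\item for $\sigma_3$, the edges $e_1,e_2,e_3$, where $e_i$ has color $i$.
\end{itemize}
Let $Q$ be the graph given by Theorem~\ref{muller} for the three corresponding partitions, with the vertices of $U$ at pairwise distance greater than $g$. To obtain $G$, take $k$ copies of $Q$ that share only the set $U$, and add the edges of $F$.

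A cycle of $G$ either lies in one copy of $Q$ or contains a path joining two vertices of $U$ inside one copy. So $G$ has girth greater than $g$. Each $\sigma_i$ extends to a coloring of $G$ with no further monochromatic edges, which we also denote by $\sigma_i$.

\begin{claim}\label{nocoloring}
There is no map $V(G)\to\{1,2,3\}$ whose monochromatic edges all have the same color and lie inside a set of at most $k-2$ vertices.
\end{claim}

\begin{proof}
Suppose there is such a map. Some copy of $Q$ has no vertex outside $U$ in the given set. As $U$ is independent in $Q$, this copy is properly colored. So, up to permuting the colors, the map agrees on $U$ with some $\sigma_i$. But the monochromatic edges of $\sigma_1$ and of $\sigma_2$ cover more than $k-2$ vertices, and those of $\sigma_3$ have different colors.
\end{proof}

In particular, $G$ is not $3$-colorable. Since $\sigma_1$ is proper on $G-v$, we have $\chi(G)=4$.

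Take disjoint sets $X,Y,Y',Z$ with $\abs X=n/2-O(1)$, $\abs Y=\abs{Y'}=n/4-O(1)$ and $\abs Z=k-2$. Partition $Y$ and $Y'$ into blocks of size $k-1$, and mark one vertex in each block. There are two kinds of hyperedges:
\begin{itemize}
\item a block together with a vertex of $X$;
\item the set $Z$ together with a marked vertex of $Y$ and a marked vertex of $Y'$.
\end{itemize}
The shadow has $\frac{n^2}4+\frac{n^2}{16(k-1)^2}-O(n)$ edges.

Suppose that it contains a copy of $G$. Give color $1$ to $X\cup Z$. Inside each block the copy is a forest. Color this forest properly with $2$ and $3$, so that the marked vertex gets $2$ if the block is in $Y$, and $3$ if it is in $Y'$. Edges between different blocks join a marked vertex of $Y$ to a marked vertex of $Y'$, and there are no edges inside $X$ or between $X$ and $Z$. So all monochromatic edges lie in $Z$, contradicting Claim~\ref{nocoloring}. This proves the lower bound in Theorem~\ref{between}.

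\subsection{Proof that \texorpdfstring{$\cpi_k(G)<2/3$}{the density is below 2/3}}

Put $p=v(G)$, $L=kp^2$ and $\theta=1/(100L)$. Let $\eta>0$ be sufficiently small and $n$ large. Suppose that $\h$ is a $k$-uniform hypergraph on $n$ vertices with no Berge-$G$ and with $e(\partial\h)\ge(1/3-\eta)n^2$. We will reach a contradiction. For each edge $xy$ of $\partial\h$, fix a hyperedge $f(xy)$ containing it. Adjacency will always refer to $\partial\h$.

First, $\partial\h$ contains no complete $4$-partite graph with classes of size $t=kp^4$. To see this we use a random embedding, as in \cite{GMT}. Map the vertices of $G$ independently and uniformly into the four classes, according to a proper $4$-coloring. Two given vertices have the same image with probability at most $1/t$. Of two given edges, the second has an endpoint not on the first, so they get the same hyperedge under $f$ with probability at most $k/t$. By the union bound, some outcome would be a Berge-$G$.

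By the Erd\H os--Simonovits stability theorem \cite{Er,Si}, if $\eta$ is small enough, there is an equitable partition $V(\h)=V_1\cup V_2\cup V_3$ in which at most $\theta^2n^2/2$ pairs from different classes are non-adjacent. Let $W_i$ be the set of vertices in $V_i$ with at most $\theta n$ non-neighbors outside $V_i$. All but at most $\theta n$ vertices lie in $W_1\cup W_2\cup W_3$.

\begin{claim}\label{extend}
Let $\sigma:V(G)\to\{1,2,3\}$ and $P_0\subseteq P\subseteq V(G)$. Assume that $P$ contains all neighbors of $P_0$ and both ends of every monochromatic edge, and that no vertex outside $P$ has two neighbors in $P$. Then $\h$ has no Berge-$G[P]$ in which each $u\in P\setminus P_0$ is mapped into $W_{\sigma(u)}$.
\end{claim}

\begin{proof}
Suppose there is one. Map each $u\notin P$ independently to a uniform vertex of $V_{\sigma(u)}$. An edge not inside $P$ is properly colored and avoids $P_0$, so it is mapped to a non-adjacent pair with probability at most $4\theta$. Otherwise we assign to it the hyperedge given by $f$.

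Consider two edges that are not both inside $P$. Since no vertex outside $P$ has two neighbors in $P$, one of the edges has an endpoint outside $P$ that is not on the other. The hyperedge of the other edge does not depend on the image of this endpoint. So the two edges get the same hyperedge with probability $O(1/n)$. The map fails to be injective with probability $O(1/n)$ as well. The total probability of failure is at most $2\theta p^2+O(1/n)<1$, so $\h$ contains a Berge-$G$, a contradiction.
\end{proof}

We apply Claim~\ref{extend} three times, once for each $\sigma_i$. In each case the conditions on $P$ hold because $G$ has girth greater than $4$ and the vertices of $U$ are at pairwise distance greater than $4$ in $G-E(F)$.

\medskip\noindent\emph{The coloring $\sigma_2$.} Suppose that some $W_i$, say $W_1$, spans a matching of size $L$. A hyperedge contains at most $k/2$ of its edges, so $f$ takes distinct values on some $k$ of them. This contradicts Claim~\ref{extend} with $P=V(M)$ and $P_0=\emptyset$.

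Thus, after removing at most $2L$ vertices from each $W_i$, we may assume that each $W_i$ is independent. Let $W_0$ be the set of vertices outside $W_1\cup W_2\cup W_3$, so that $\abs{W_0}\le2\theta n$. For $i\in\{1,2,3\}$, say that a vertex \emph{sees} $W_i$ if it has at least $L$ neighbors in $W_i$. Every vertex of one of $W_1,W_2,W_3$ sees the other two.

\medskip\noindent\emph{The coloring $\sigma_1$.} No vertex $z$ sees all of $W_1,W_2,W_3$. Otherwise, map $v$ to $z$. Then map the neighbors $u$ of $v$, one at a time, to neighbors of $z$ in $W_{\sigma_1(u)}$, always avoiding the fewer than $L$ vertices covered by the hyperedges used so far. The hyperedges given by $f$ are then distinct. This contradicts Claim~\ref{extend} with $P_0=\{v\}$ and $P=\{v\}\cup N_G(v)$.

\medskip\noindent\emph{The coloring $\sigma_3$.} Let $\{i,j,l\}=\{1,2,3\}$. There are at least $n^2/10$ adjacent pairs $xy$ with $x\in W_i$ and $y\in W_j$. Since $W_i$ and $W_j$ are independent, the hyperedges $f(xy)$ are distinct, and their other vertices lie in $W_l\cup W_0$.

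If $f(xy)$ contains a vertex $z\in W_0$ that does not see $W_i$, then $x$ is one of the fewer than $L$ neighbors of $z$ in $W_i$. This happens for at most $\abs{W_0}Ln$ pairs $xy$, and the same bound holds with $j$ in place of $i$. As $2\abs{W_0}Ln\le n^2/25$, more than $n^2/20$ of the hyperedges $f(xy)$ have the property that all their other $k-2\ge2$ vertices see both $W_i$ and $W_j$.

For each $l$, choose such a hyperedge, so that the three chosen hyperedges are distinct, and map $e_l$ to two of these other vertices. The six images are distinct, because no vertex sees all three sets. Let $P_0$ consist of the ends of $e_1,e_2,e_3$, and let $P$ consist of $P_0$ and its neighbors. The neighbors of the ends of $e_l$ outside $P_0$ have colors other than $l$ under $\sigma_3$, and each of them has only one neighbor in $P$. So we can embed them greedily, as in the previous case. This contradicts Claim~\ref{extend}.

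\medskip
Hence $\cpi_k(G)\le2/3-2\eta$, which completes the proof of Theorem~\ref{between}.\qed

\end{document}
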